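\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\eps{\epsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Mean-Field Phases and Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equilibrium measures for mean-field energies on shifts of finite type.
Buzzi, Kloeckner and Leplaideur asked whether H\"older potentials can have
infinitely many such measures when the nonlinearity is analytic, or even
quadratic. We show that they can.

First we use a theorem of Ax to prove that locally constant potentials have only
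finitely many equilibrium measures, for every polynomial nonlinearity and any
number of potentials. H\"older potentials behave differently. On every mixing
shift of finite type with more than one point, and for every $d\ge2$, we
construct a H\"older potential with values in $\R^d$ whose equilibrium measures
for the nonlinearity $\frac12|z|^2$ form a sphere of dimension $d-1$. The proof
combines a renewal formula for the pressure with Cartan's extension theorem.
\end{abstract}

\section{Introduction}

The nonlinear thermodynamic formalism is the dynamical counterpart of mean-field
statistical mechanics. It was introduced for quadratic energies by Leplaideur and
Watbled \cite{LW19}, and a general theory is given by Buzzi, Kloeckner and
Leplaideur \cite{BKL}.

The physical picture is as follows. Take a chain of $k$ spins $x_0,x_1,\dots$,
each with finitely many states, and let $\sigma$ be the shift. Given an observable
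$\phi$ with values in $\R^d$ and a function $F$ on $\R^d$, we give a configuration
the weight
\[
  \exp\Bigl(kF\Bigl(\frac1k\sum_{j=0}^{k-1}\phi(\sigma^jx)\Bigr)\Bigr).
\]
When the spins are $\pm1$, the observable is $x_0$ and $F$ is quadratic, this is
the Curie--Weiss model. For large $k$ the system is described by the invariant
probability measures $\mu$ that maximize
\begin{equation}\label{eq:free}
  h(\mu)+F\Bigl(\int\phi\,d\mu\Bigr),
\end{equation}
where $h$ is the entropy. These are the \textsl{equilibrium measures} of
$(\phi,F)$, and they represent the phases of the system. We call $\phi$ the
\textsl{potential} and $F$ the \textsl{nonlinearity}.

Our concern is the number of phases. If $F$ is linear and $\phi$ is H\"older,
there is exactly one \cite{Bowen}. The number is also known to be finite in the
following cases.
\begin{enumerate}[(a)]
\item Curie--Weiss models with scalar spins \cite{EN}.
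\item The Curie--Weiss--Potts model \cite{EW}.
\item A H\"older potential with $d=1$, when $F$ is quadratic \cite{LW19} or, more
generally, real analytic \cite{BKL}.
\end{enumerate}
The arguments for (a) and (c) rest on the fact that a non-constant analytic
function of one variable has isolated critical points. They give nothing when
$d\ge2$.

There is much more freedom once the hypotheses are weakened.
\begin{enumerate}[(a)]
\item If the spins take values in a circle, as in the $XY$ model, then rotational
symmetry produces a circle of phases \cite{LW20}.
\item If $F$ need only be smooth, it can be fitted to the entropy so that
\eqref{eq:free} has infinitely many maximizers \cite{BKL}.
\item If $\phi$ need only be continuous, then Kucherenko and Quas \cite{KQ} show
that its pressure function can be prescribed almost at will.
\end{enumerate}

Buzzi, Kloeckner and Leplaideur \cite{BKL} ask whether there can be infinitely many
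equilibrium measures on a shift of finite type when $\phi$ is H\"older and $F$ is
real analytic, and whether this can happen for $F(z)=\frac12|z|^2$. In the second
question there is no freedom in $F$, and the pressure is analytic. Nor is a
continuous symmetry available, since a shift of finite type has only countably many
automorphisms. We know of no earlier answer to it.

We answer both questions affirmatively. Theorem~\ref{thm:main} gives, for
$F(z)=\frac12|z|^2$ and each $d\ge2$, a H\"older potential whose equilibrium
measures are parametrized by a round sphere in $\R^d$. It applies to every mixing
shift of finite type with more than one point, and so to spins with two states. By
the result for $d=1$ quoted above, the condition $d\ge2$ is necessary.

We also show that any such example needs a potential of infinite range. By
Theorem~\ref{thm:finite}, a locally constant potential and a polynomial
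nonlinearity have finitely many equilibrium measures, whatever the value of $d$.
The obstruction here is the transcendence of the exponential function.

\section{Equilibrium measures}

Throughout, $\Sigma$ is a one-sided, topologically mixing shift of finite type with
more than one point. Its entropy is $\log\lambda$, where $\lambda>1$. A function
$\phi$ on $\Sigma$ is \textsl{H\"older} if there are $C>0$ and $\theta<1$ such that
$|\phi(x)-\phi(x')|\le C\theta^k$ whenever $x$ and $x'$ agree in their first $k$
places. For large $n$ we may view $\Sigma$ as the space of infinite paths in the
directed graph whose vertices are the words of length $n$ and whose edges are the
words of length $n+1$. This does not change the class of H\"older functions.

For $y$ and $z$ in $\C^d$ we write $y\cdot z=\sum_j y_jz_j$. The \textsl{pressure}
of a potential $\phi\colon\Sigma\to\R^d$ is the function on $\R^d$ given by
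\[
  P(y)=\max_\mu\Bigl(h(\mu)+y\cdot\int\phi\,d\mu\Bigr).
\]
We need the following classical facts; see \cite{Bowen,PP}.

\begin{theorem}
If $\phi$ is H\"older, this maximum is attained at a unique invariant measure
$\mu_y$. The function $P$ is real analytic, and $\nabla P(y)=\int\phi\,d\mu_y$.\qed
\end{theorem}

The next two lemmas reduce the nonlinear problem to one about $P$. They come from
\cite{BKL,LW19,LW20}, and we include their short proofs.

\begin{lemma}\label{lem:self}
Let $\phi$ be H\"older and let $F$ be continuously differentiable. Every
equilibrium measure of $(\phi,F)$ has the form $\mu_y$, where
\begin{equation}\label{eq:self}
  y=\nabla F(\nabla P(y)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be an equilibrium measure and put $y=\nabla F(\int\phi\,d\mu)$. Take any
invariant measure $\mu'$, and differentiate \eqref{eq:free} along the segment from
$\mu$ to $\mu'$. Since entropy is affine, we get
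\[
  h(\mu')+y\cdot\int\phi\,d\mu'\le h(\mu)+y\cdot\int\phi\,d\mu .
\]
Hence $\mu=\mu_y$, and so $\int\phi\,d\mu=\nabla P(y)$.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $\phi$ be H\"older and let $F(z)=\frac12|z|^2$. The map
$\mu\mapsto\int\phi\,d\mu$ is a bijection from the equilibrium measures of
$(\phi,F)$ to the maximizers of $P(y)-\frac12|y|^2$. Its inverse is
$y\mapsto\mu_y$.
\end{lemma}

\begin{proof}
Consider the pairs $(\mu,y)$ that maximize
$h(\mu)+y\cdot\int\phi\,d\mu-\frac12|y|^2$. If we maximize over $y$ first, we find
that they are the pairs in which $\mu$ is an equilibrium measure and
$y=\int\phi\,d\mu$. If we maximize over $\mu$ first, we find that they are the
pairs in which $y$ maximizes $P(y)-\frac12|y|^2$ and $\mu=\mu_y$.
\end{proof}

\section{Locally constant potentials}

A potential has \textsl{range} $k$ if it depends only on the first $k$ places. The
locally constant potentials are those of finite range. For these, equation
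\eqref{eq:self} is an algebraic relation between certain numbers and their
exponentials. The standard tool for showing that such relations have no continuous
families of solutions is the following theorem of Ax \cite{Ax}.

\begin{theorem}\label{thm:ax}
Let $m\ge1$ and let $f_1,\dots,f_m$ be germs of analytic functions of one variable,
linearly independent over $\Q$ modulo constants. Then
\[
  \C(f_1,\dots,f_m,e^{f_1},\dots,e^{f_m})
\]
has transcendence degree at least $m+1$ over $\C$.\qed
\end{theorem}

\begin{theorem}\label{thm:finite}
If $\phi$ is locally constant and $F$ is a polynomial, then \eqref{eq:self} has
finitely many solutions. Hence $(\phi,F)$ has finitely many equilibrium measures.
\end{theorem}

\begin{proof}
We may assume that $\phi$ depends only on the first edge $e$ of a path. Let $A(y)$
be the adjacency matrix of the graph, with the edge $e$ given the weight
$\exp(y\cdot\phi(e))$. Then $P=\log\rho$, where $\rho$ is the Perron eigenvalue of
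$A$. This eigenvalue is simple. So if $B$ is the adjugate of $\rho I-A$, then
\begin{equation}\label{eq:perron}
  \frac{\partial P}{\partial y_j}
  =\frac{\operatorname{tr}(B\,\partial A/\partial y_j)}{\rho\operatorname{tr}B}.
\end{equation}

Since $\nabla P$ is bounded, the solutions of \eqref{eq:self} form a compact real
analytic set. Suppose that this set is infinite. Then it contains a non-constant
analytic arc $y(s)$. Put $a_e(s)=y(s)\cdot\phi(e)$. If every $a_e$ were constant,
then $\nabla P(y(s))$ would be constant by \eqref{eq:perron}, and $y(s)$ would be
constant by \eqref{eq:self}. Therefore a maximal subfamily $f_1,\dots,f_m$ of the
$a_e$ that is linearly independent over $\Q$ modulo constants has $m\ge1$.

Let $K=\C(e^{f_1},\dots,e^{f_m})$. Each $\exp(a_e)$ is algebraic over $K$, and hence
so is $\rho(y(s))$. By \eqref{eq:perron} the same holds for the coordinates of
$\nabla P(y(s))$, and by \eqref{eq:self} it holds for those of $y(s)$. Thus
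$f_1,\dots,f_m$ are algebraic over $K$. As $K$ has transcendence degree at most
$m$, this contradicts Theorem~\ref{thm:ax}. The last statement follows from
Lemma~\ref{lem:self}.
\end{proof}

\begin{corollary}
In Theorem~\ref{thm:finite}, the number of equilibrium measures is bounded in terms
of $\Sigma$, the range of $\phi$ and the degree of $F$.
\end{corollary}

\begin{proof}
After composing $F$ with a linear map, we may take $\phi$ to be the vector of
indicator functions of the edges. As the coefficients of $F$ vary, the solution
sets of \eqref{eq:self} form a family that is definable in the real exponential
field. This structure is o-minimal by Wilkie's theorem \cite{Wilkie}, and so the
finite members of a definable family have bounded size.
\end{proof}

\section{Potentials built from loops}\label{sec:loops}

We now describe a class of H\"older potentials that has infinitely many free
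parameters, but whose pressure can still be computed. The idea of letting a
potential depend on a run of symbols, and finding its pressure from a renewal
equation, is familiar from the examples of Hofbauer \cite{Hofbauer}.

Fix $d\ge2$. Let $v_0=0$ and let $v_1,\dots,v_d$ be the standard basis of $\R^d$.
Let $v_{d+1}$ be a vector of length at most one whose coordinates are negative and,
together with $1$, linearly independent over $\Q$.

View $\Sigma$ as the path space of a graph, and fix a vertex $o$ and a number
$\tau>0$. A \textsl{loop} is a path of positive length from $o$ to $o$ that does
not meet $o$ in between. For a loop $\gamma$ of length $|\gamma|$ we put
\[
  w_\gamma=\lambda^{-|\gamma|},\qquad t_\gamma=|\gamma|/\tau .
\]
Under the measure of maximal entropy, a path starting at $o$ begins with a given
closed path of length $k$ with probability $\lambda^{-k}$. In particular
$\sum_\gamma w_\gamma=1$.

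A \textsl{labelling} declares each loop to be either a \textsl{marker} or a
\textsl{letter} of some type $i$ in $\{0,\dots,d+1\}$, and assigns to it a vector
$u_\gamma$ in $\R^d$, subject to the following rules.
\begin{enumerate}[(i)]
\item A letter of type $i$ has $1\le t_\gamma\le2$ and $u_\gamma=v_i$.
\item A marker has $|u_\gamma|\le2\min(t_\gamma,1)$.
\item There is at least one marker, and $u_\gamma=0$ for all but finitely many
markers.
\end{enumerate}
A \textsl{correction} is a family of vectors $b_\alpha$ in $\R^d$, indexed by
$\alpha$ in $\Z_{\ge0}^{d+2}$, such that $b_0=0$ and
$|b_\alpha|\le\theta^{|\alpha|}$ for some $\theta<1$. Here
$|\alpha|=\sum_i\alpha_i$.

Suppose that $x$ starts at $o$, and consider the longest run of consecutive letters
with which $x$ begins. If this run is finite and has $\alpha_i$ letters of type
$i$, put $b(x)=b_\alpha$. If it is infinite, put $b(x)=0$. We define
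\begin{equation}\label{eq:phi}
  \phi(x)=\begin{cases}
  u_\gamma+b(x)-b(\sigma^{|\gamma|}x)&\text{if $x$ begins with a letter $\gamma$},\\
  u_\gamma&\text{if $x$ begins with a marker $\gamma$},\\
  0&\text{otherwise.}
  \end{cases}
\end{equation}
To describe its pressure, let $m_\alpha=|\alpha|!/\prod_i\alpha_i!$ and put
\begin{align*}
  M(y,p)&=\sum_{\text{markers}}w_\gamma e^{y\cdot u_\gamma-pt_\gamma},\qquad
  X_i(y,p)=e^{y\cdot v_i}\sum_{\text{type }i}w_\gamma e^{-pt_\gamma},\\
  \Lambda(y,p)&=\sum_\alpha m_\alpha X(y,p)^\alpha e^{y\cdot b_\alpha}.
\end{align*}

\begin{lemma}\label{lem:renewal}
The potential \eqref{eq:phi} is H\"older, and for $y$ in $\R^d$ the following hold.
\begin{enumerate}[(a)]
\item $P(y)\le\log\lambda+3|y|/\tau$.
\item Suppose that $p>0$, that $\sum_iX_i(y,p)<1$ and that
$M(y,p)\Lambda(y,p)\le1$. Then $P(y)\le\log\lambda+p/\tau$, with equality if and
only if $M(y,p)\Lambda(y,p)=1$.
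\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ bound the lengths of the letters and of the markers with
$u_\gamma\ne0$. Suppose that $x$ and $x'$ agree in their first $k\ell$ places, where
$k\ge1$. Then either $\phi(x)=\phi(x')$, or both paths begin with the same $k$
letters and $|\phi(x)-\phi(x')|\le4\theta^{k-1}$. So $\phi$ is H\"older.

Extend each closed path of length $k$ at $o$ to a point $x$ of $\Sigma$ by repeating
a fixed marker, and put $S_k=\sum_{j<k}\phi(\sigma^jx)$. Let $Z_k$ be the sum of
$e^{y\cdot S_k}$ over these closed paths. Since $\Sigma$ is mixing and $\phi$ is
H\"older, $P(y)=\lim k^{-1}\log Z_k$.

The terms $b(x)-b(\sigma^{|\gamma|}x)$ telescope along a run of letters. Thus $S_k$
is the sum of the vectors $u_\gamma$ over the loops of the path, together with one
vector $b_\alpha$ for each maximal run of letters. Every letter has $t_\gamma\ge1$,
and so $|S_k|\le3k/\tau$. There are at most $\lambda^k$ closed paths of length $k$
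at $o$, and (a) follows.

A closed path at $o$ splits uniquely into a run of letters, followed by some number
of blocks that each consist of a marker and a run of letters. The runs may be
empty. Therefore
\[
  \sum_{k\ge0}Z_k\lambda^{-k}e^{-kp/\tau}=\Lambda\sum_{j\ge0}(M\Lambda)^j .
\]
Under the hypotheses of (b), the product $M\Lambda$ is finite, continuous and
strictly decreasing in its second argument near $p$. If $M\Lambda<1$, the series
still converges when $p$ is decreased slightly. If $M\Lambda=1$, it diverges at $p$
and converges at every larger value. This gives (b).
\end{proof}

We will take $o$ to be a long word, so that the loops are numerous and each has
small weight. Their lengths are then governed by the exponential law for return
times; see \cite{Pitskel,HSV}.

\begin{theorem}\label{thm:return}
Let $\mu$ be the measure of maximal entropy on $\Sigma$. For $\mu$-almost every
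point, the cylinders $C_n$ of length $n$ containing it have the following property.
Conditioned on $C_n$, the first return time to $C_n$, multiplied by $\mu(C_n)$,
converges in distribution to the law $e^{-t}dt$ on $[0,\infty)$.\qed
\end{theorem}

We fix such a sequence $C_n$. By \textsl{stage $n$} we mean the graph of words of
length $n$, with $o$ the word of $C_n$ and $\tau=\tau_n=1/\mu(C_n)$. The theorem says
that the measures $\sum_\gamma w_\gamma\delta_{t_\gamma}$ at stage $n$ converge
weakly to $e^{-t}dt$. This law has no atoms, and so $\max_\gamma w_\gamma\to0$.

\section{A limiting model}\label{sec:model}

In this section we replace the loops by a continuous distribution of pairs $(u,t)$,
for which rotational symmetry is available. We then approximate this distribution
by labellings.

Let $t$ have the law $e^{-t}dt$, and let $a$ be an independent uniform point in the
ball of radius $2$ in $\R^d$. Let $\nu_0$ be the law of $(u,t)$, where
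$u=\min(t,1)a$. For a finite measure $\nu$ on such pairs we write
\[
  \hat\nu(y,p)=\int e^{y\cdot u-pt}\,d\nu(u,t).
\]
The function $\hat\nu_0$ is holomorphic for $\operatorname{Re}p>-1$, and it depends
on $y$ only through $y\cdot y$. For real arguments its derivative in $p$ is
negative. If $y$ is real and non-zero, then $\hat\nu_0(y,0)>1$ by Jensen's
inequality, while $\hat\nu_0(y,2|y|)\le1$. Hence the equation $\hat\nu_0(y,p)=1$ has
a unique solution $p=g(|y|^2)$. The function $g$ is analytic on $[0,\infty)$, with
$g(0)=0$ and $0<g(s)\le2\sqrt s$ for $s>0$.

For $0<\beta<2g(1)$, the function $g(s)-\beta s/2$ has a positive maximum $c$. This
maximum is a convex function of $\beta$, and wherever it is differentiable the
maximizer is unique. By Sard's theorem, $\beta/2$ is a regular value of $g'$ for
almost every $\beta$. So we can fix $\beta$ such that there is a unique maximizer
$R^2>0$, and $g''(R^2)<0$. Put
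\[
  q(y)=c+\frac\beta2\,y\cdot y
\]
and define
\begin{align*}
  S&=\{y\in\R^d:|y|=R\},& D&=\{y\in\R^d:|y|\le6/\beta\},\\
  \Gamma&=\{y\in\C^d:y\cdot y=R^2\},&
  \Omega&=\{y\in\C^d:\operatorname{Re}q(y)>0\}.
\end{align*}
Since $c+\beta R^2/2\le2R$, the sphere $S$ lies in the interior of $D$. The open set
$\Omega$ contains both $\R^d$ and $\Gamma$.

We write $f_1\doteq f_2$ if $f_1-f_2$ and its gradient vanish on $S$. A real function
$H$ in $C^2(D)$ is \textsl{peaked} if $H\doteq1$, its second radial derivative is
negative on $S$, and $H<1$ on $D\setminus S$.

\begin{lemma}\label{lem:stable}
Suppose that $H$ is peaked, that $H_n\to H$ in $C^2(D)$, and that $H_n\doteq1$. Then
$H_n$ is peaked for all large $n$.
\end{lemma}

\begin{proof}
Choose a closed shell around $S$ on which the second radial derivative of $H$ is
negative. For large $n$ the same is true of $H_n$, and so $H_n<1$ at the points of
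the shell that are not in $S$. On the rest of $D$ the supremum of $H$ is less than
one, and hence so is that of $H_n$ for large $n$.
\end{proof}

Let $H_0(y)=\hat\nu_0(y,q(y))$. On $\R^d$, the function $1-H_0$ is the product of
$q(y)-g(|y|^2)$ with a positive analytic function. Hence $H_0$ is peaked. It is a
function of $y\cdot y$, and so it equals $1$ on all of $\Gamma$.

Next we make room for the letters. We need a bounded radial function $\kappa$ on the
unit ball, not necessarily positive, whose transform
$\hat\kappa(y)=\int e^{y\cdot a}\kappa(a)\,da$ satisfies
\[
  \hat\kappa(0)=1,\qquad\hat\kappa\doteq1 .
\]
Let $J(s)$ be the average of $e^{sa_1}$ over the unit sphere. Our conditions
prescribe the integrals of $\kappa$ against $1$, $J(R|a|)$ and $|a|J'(R|a|)$. Since
$J(s)=1+c_1s^2+c_2s^4+\cdots$ with $c_1,c_2>0$, these three functions are linearly
independent. So $\kappa$ exists. Again $\hat\kappa=1$ on $\Gamma$.

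Let $\eta$ be the restriction of $e^{-t}dt$ to $[1,2]$, and let
$\omega(p)=\int e^{-pt}\,d\eta$. For $\eps>0$ put
\[
  \nu=\nu_0-\eps\sum_{i=0}^{d+1}\bigl(\kappa(u-v_i)\,du\bigr)\otimes\eta .
\]
If $\eps$ is small then $\nu$ is a non-zero positive measure. It will describe the
markers, and $\eps\delta_{v_i}\otimes\eta$ will describe the letters of type $i$.
Since $\hat\kappa(0)=1$, the sum of these $d+3$ measures is a probability measure
under which $t$ has the law $e^{-t}dt$. On $\Omega$ we define
\[
  M(y)=\hat\nu(y,q(y)),\qquad X_i(y)=\eps\,e^{y\cdot v_i}\omega(q(y)),\qquad
  T=\sum_iX_i .
\]
Then $M+T=H_0+(1-\hat\kappa)T$, and so
\begin{equation}\label{eq:MT}
  M+T\doteq1,\qquad M+T=1\ \text{ on }\Gamma .
\end{equation}
By Lemma~\ref{lem:stable} we can fix $\eps$ so small that $M+T$ is peaked. Since
$M>0$ on $\R^d$, it follows that $T<1$ on $D$, and that
\begin{equation}\label{eq:peaked}
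  \frac M{1-T}=1-\frac{1-(M+T)}{1-T}\quad\text{is peaked.}
\end{equation}

Given a labelling at stage $n$, let $M_n(y)$ and $X_{n,i}(y)$ denote the functions
$M(y,p)$ and $X_i(y,p)$ of Section~\ref{sec:loops}, evaluated at $p=q(y)$. Thus
\[
  X_{n,i}(y)=e^{y\cdot v_i}\omega_{n,i}(q(y)),\qquad
  \omega_{n,i}(p)=\sum_{\text{type }i}w_\gamma e^{-pt_\gamma}.
\]
We write $X_n=(X_{n,0},\dots,X_{n,d+1})$ and $T_n=\sum_iX_{n,i}$.

\begin{lemma}\label{lem:approx}
For large $n$ there are labellings at stage $n$ such that $M_n\to M$ locally
uniformly on $\Omega$, and $\omega_{n,i}\to\eps\omega$ locally uniformly on $\C$.
\end{lemma}

\begin{proof}
Label the loops independently at random. For the loop $\gamma$, use the conditional
law of the label and of $u$, given $t=t_\gamma$, in the limiting model. Rules (i)
and (ii) then hold.

Let $f$ be bounded and continuous, and consider the random sum
$\sum_{\text{markers}}w_\gamma f(u_\gamma,t_\gamma)$. Its mean is
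$\sum_\gamma w_\gamma\bar f(t_\gamma)$, where $\bar f$ is bounded and is continuous
except possibly at $1$ and $2$. By Theorem~\ref{thm:return} this mean tends to
$\int\bar f(t)e^{-t}dt=\int f\,d\nu$. The variance is at most
$\sup|f|^2\max_\gamma w_\gamma$, which tends to zero. The same argument applies to
the letters of each type.

Weak convergence can be tested on countably many functions $f$. Hence we can choose
the labels so that
\[
  \sum_{\text{markers}}w_\gamma\delta_{(u_\gamma,t_\gamma)}\to\nu,\qquad
  \sum_{\text{type }i}w_\gamma\delta_{t_\gamma}\to\eps\eta
\]
weakly. Now reset $u_\gamma$ to zero whenever $t_\gamma>n$. This does not affect the
limits, and it gives (iii) for large $n$. The functions in the statement are
holomorphic and locally uniformly bounded, and they converge pointwise. So they
converge locally uniformly.
\end{proof}

We fix these labellings from now on. Without a correction they give locally constant
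potentials, for which Theorem~\ref{thm:finite} rules out a sphere of phases. Our aim
is to cancel the error of approximation exactly.

\section{Power series and the complex sphere}

For $s>0$ put
\[
  B_s=\Bigl\{\zeta\in\C^{d+2}:\sum_i|\zeta_i|<s\Bigr\},\qquad
  \Gamma_s=\Gamma\cap X^{-1}(B_s),
\]
where $X=(X_0,\dots,X_{d+1})$. We will obtain corrections from power series that
converge on $B_s$. Exponential decay of the correction requires $s>1$, and the next
lemma provides the room for this.

\begin{lemma}\label{lem:embed}
The restriction of $X$ to $\Gamma$ is a proper holomorphic embedding in $\C^{d+2}$.
There is $r_0>1$ such that $M$ and $1-T$ have no zeros on the compact set
$K=\Gamma\cap X^{-1}(\overline{B}_{r_0})$.
\end{lemma}

\begin{proof}
The quadric $\Gamma$ is smooth, and on it $X_i$ is a positive constant times
$e^{y\cdot v_i}$. So $X$ is an immersion of $\Gamma$. By our choice of $v_{d+1}$, the
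only vector whose products with all the $v_i$ are integers is zero. Hence $X$ is
injective on $\Gamma$. A bound on the $|X_i|$ gives upper bounds on the numbers
$\operatorname{Re}y\cdot v_i$. As $v_{d+1}$ has negative coordinates, these bound
$\operatorname{Re}y$. On $\Gamma$ we have
$|\operatorname{Im}y|^2=|\operatorname{Re}y|^2-R^2$, and therefore the map is proper.

Suppose that $y$ lies in $\Gamma$, with $\sum_i|X_i(y)|\le1$ and $T(y)=1$. Then every
$X_i(y)$ is real and positive. So $\operatorname{Im}y\cdot v_i\in2\pi\Z$ for all $i$,
which forces $y$ to be real. But $T<1$ on $S$. Thus $1-T$ has no zeros on
$\Gamma\cap X^{-1}(\overline B_1)$, and by properness the same holds for a slightly
larger ball. Finally, $M=1-T$ on $\Gamma$ by \eqref{eq:MT}.
\end{proof}

Fix $r$ with $1<r<r_0$. Let $\cA$ be the space of power series
$f=\sum_\alpha f_\alpha\zeta^\alpha$ with real coefficients for which
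\[
  \|f\|=\sum_\alpha|f_\alpha|\,\rho_\alpha<\infty,\qquad\text{where }
  \rho_\alpha=\sup_{B_r}|\zeta^\alpha| .
\]
Since $\rho_{\alpha+\alpha'}\le\rho_\alpha\rho_{\alpha'}$, this is a commutative
Banach algebra of holomorphic functions on $B_r$. If $f$ is holomorphic and bounded
on $B_s$ with $s>r$, then Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
  |f_\alpha|\,\rho_\alpha\le(r/s)^{|\alpha|}\sup_{B_s}|f| .
\end{equation}
Next let $\alpha\ne0$, and consider $|\alpha|$ independent trials with probabilities
$\alpha_i/|\alpha|$. There are at most $(|\alpha|+1)^{d+2}$ possible vectors of
counts, and $\alpha$ is the most likely. Hence
$m_\alpha\rho_\alpha\ge r^{|\alpha|}(|\alpha|+1)^{-d-2}$. With $\theta=r^{-1/2}$, we
get a constant $C_0$ such that
\begin{equation}\label{eq:decay}
  \frac{|f_\alpha|}{m_\alpha}\le C_0\,\theta^{|\alpha|}\|f\|
  \qquad\text{for all $f$ in $\cA$ and all $\alpha$.}
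\end{equation}

We use the following case of Cartan's extension theorem; see
\cite[Section~7.4]{Hormander}.

\begin{theorem}\label{thm:cartan}
Every holomorphic function on a closed complex submanifold of a convex open set
$B$ in $\C^m$ extends to a holomorphic function on $B$.\qed
\end{theorem}

\begin{lemma}\label{lem:extend}
Let $U$ be an open neighbourhood of $K$ in $\Omega$. Let $f_n$ be holomorphic
functions on $U$ that are real at real points and converge locally uniformly. Then
for large $n$ there are series $\tilde f_n$ in $\cA$, of bounded norm, such that
\[
  \tilde f_n\circ X_n\doteq f_n .
\]
If $f_n\to0$, they can be chosen so that $\|\tilde f_n\|\to0$.
\end{lemma}

\begin{proof}
Let $r<s'<s\le r_0$. By Lemma~\ref{lem:embed} and Theorem~\ref{thm:cartan},
composition with $X$ maps the Fr\'echet space of holomorphic functions on $B_s$ onto
the corresponding space for $\Gamma_s$. By the open mapping theorem, convergent
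sequences lift to convergent sequences, and null sequences lift to null sequences.

On $\Gamma$ each ratio $X_{n,i}/X_i$ is a constant, which tends to $1$. We may
therefore rescale the variables in the lifts, with the following result. For any
convergent sequence $g_n$ of holomorphic functions on $\Gamma_s$, there is a
convergent sequence $k_n$ of holomorphic functions on $B_{s'}$, defined for large
$n$, such that $k_n\circ X_n=g_n$ wherever both sides are defined. If $g_n\to0$ we
can take $k_n\to0$.

Choose $r<r_3<r_2<r_1<r_0$. Apply this result with $(s,s')=(r_0,r_1)$ to the
restrictions of the $f_n$, obtaining functions $k_n$. For large $n$ the functions
$f_n-k_n\circ X_n$ are defined and converge on a fixed neighbourhood of the closure
of $\Gamma_{r_2}$, and they vanish on $\Gamma_{r_2}$.

It remains to match the derivative along the field
$E=\sum_jy_j\,\partial/\partial y_j$, which is transverse to $\Gamma$. Since $v_0=0$,
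we have $X_{n,0}=\omega_{n,0}\circ q$. On $\Gamma$ this function takes a constant
value $x_n$, and $EX_{n,0}$ takes the constant value $\beta R^2\omega_{n,0}'(q)$.
Both constants converge, and the second has a non-zero limit. Apply the result
again, with $(s,s')=(r_2,r_3)$, to the functions
\[
  \frac{E(f_n-k_n\circ X_n)}{EX_{n,0}}
\]
on $\Gamma_{r_2}$, obtaining functions $l_n$. Then
\[
  \bigl(k_n+(\zeta_0-x_n)l_n\bigr)\circ X_n\doteq f_n .
\]
Both $X_n$ and $f_n$ are real at real points. So this relation persists when we
replace each Taylor coefficient of $k_n+(\zeta_0-x_n)l_n$ by its real part. Let
$\tilde f_n$ be the resulting series. The claims about norms follow from
\eqref{eq:cauchy}, applied with a radius between $r$ and $r_3$.
\end{proof}

\section{A sphere of equilibrium measures}

We can now choose the correction. The condition it must satisfy is nonlinear, and
we solve it by a contraction in $\cA^d$.

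\begin{lemma}\label{lem:correct}
For large $n$ there is a correction $(b_{n,\alpha})$ such that the function
\[
  H_n(y)=M_n(y)\sum_\alpha m_\alpha X_n(y)^\alpha e^{y\cdot b_{n,\alpha}}
\]
satisfies $H_n\doteq1$. These corrections can be chosen so that
$\sup_\alpha|b_{n,\alpha}|\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:embed} there is an open neighbourhood $U$ of $K$, with compact
closure in $\Omega$, such that $M$, $1-T$, $X_0$ and $y\cdot y$ have no zeros on
$\overline U$. For large $n$ the functions
\[
  f_n=\Bigl(\frac1{M_n}-\frac1{1-T_n}\Bigr)-\Bigl(\frac1M-\frac1{1-T}\Bigr)
\]
are holomorphic on $U$, and they tend to zero by Lemma~\ref{lem:approx}. By
\eqref{eq:MT} the second bracket is $\doteq0$. Near $S$ we have
$\sum_\alpha m_\alpha X_n^\alpha=1/(1-T_n)$. Hence the condition $H_n\doteq1$ is
equivalent to
\begin{equation}\label{eq:target}
  \sum_\alpha m_\alpha X_n^\alpha\bigl(e^{y\cdot b_{n,\alpha}}-1\bigr)\doteq f_n .
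\end{equation}

Give $\cA^d$ the sum of the norms of the coordinates. Lemma~\ref{lem:extend} provides
a null sequence $\tilde f_n$ in $\cA$, and bounded sequences $Y_n$ and $V_n'$ in
$\cA^d$, such that
\[
  \tilde f_n\circ X_n\doteq f_n,\qquad Y_n\circ X_n\doteq y,\qquad
  V_n'\circ X_n\doteq\frac y{(y\cdot y)X_{n,0}} .
\]
Put $V_n=\zeta_0V_n'$. This is a bounded sequence of series without constant term,
and
\begin{equation}\label{eq:inverse}
  (Y_n\cdot V_n)\circ X_n\doteq1 .
\end{equation}

We write an element of $\cA^d$ as $G=\sum_\alpha m_\alpha b_\alpha\zeta^\alpha$, with
$b_\alpha$ in $\R^d$, and we define
\[
  N_n(G)=\sum_\alpha m_\alpha\zeta^\alpha
  \bigl(e^{Y_n\cdot b_\alpha}-1-Y_n\cdot b_\alpha\bigr).
\]
If $s$ and $s'$ are elements of $\cA$ of norm at most $a$, then
\[
  \|(e^s-1-s)-(e^{s'}-1-s')\|\le(e^a-1)\|s-s'\| .
\]
Let $|\cdot|_1$ be the $\ell^1$ norm on $\R^d$. We have
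$\|Y_n\cdot b\|\le\|Y_n\|\,|b|_1$, and $|b_\alpha|_1\le C_0\|G\|$ by
\eqref{eq:decay}. Also
\[
  \sum_\alpha m_\alpha\rho_\alpha|b_\alpha-b'_\alpha|_1=\|G-G'\| .
\]
It follows that $N_n$ maps $\cA^d$ to $\cA$, that $N_n(0)=0$, and that
\[
  \|N_n(G)-N_n(G')\|\le C_1\delta\,\|G-G'\|
  \qquad\text{if }\|G\|,\|G'\|\le\delta\le1,
\]
where $C_1$ does not depend on $n$.

Fix $\delta$ in $(0,1]$ so that $C_1\delta\|V_n\|\le\frac12$ for all large $n$. Once
$\|V_n\|\,\|\tilde f_n\|\le\delta/2$, the map
\[
  G\mapsto\bigl(\tilde f_n-N_n(G)\bigr)V_n
\]
is a contraction of the closed ball of radius $\delta$ in $\cA^d$. Its fixed point
$G_n=\sum_\alpha m_\alpha b_{n,\alpha}\zeta^\alpha$ has no constant term, and
$\|G_n\|\le2\|V_n\|\,\|\tilde f_n\|\to0$. By \eqref{eq:decay}, the vectors
$b_{n,\alpha}$ form a correction for large $n$, and they tend to zero uniformly in
$\alpha$.

Finally we have
\begin{align*}
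  \sum_\alpha m_\alpha\zeta^\alpha\bigl(e^{Y_n\cdot b_{n,\alpha}}-1\bigr)
  &=Y_n\cdot G_n+N_n(G_n)\\
  &=\tilde f_n+(Y_n\cdot V_n-1)\bigl(\tilde f_n-N_n(G_n)\bigr).
\end{align*}
Compose both sides with $X_n$. By \eqref{eq:inverse}, the right side becomes
$\doteq f_n$. The left side becomes the value at $y'=Y_n(X_n(y))$ of
\[
  \sum_\alpha m_\alpha X_n(y)^\alpha\bigl(e^{y'\cdot b_{n,\alpha}}-1\bigr),
\]
which is an analytic function of $(y,y')$ for $y$ near $S$. Since
$Y_n\circ X_n\doteq y$, we obtain \eqref{eq:target}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a mixing shift of finite type with more than one point, let $d\ge2$,
and let $F(z)=\frac12|z|^2$. There is a H\"older potential $\psi\colon\Sigma\to\R^d$
such that $\mu\mapsto\int\psi\,d\mu$ is a bijection from the equilibrium measures of
$(\psi,F)$ to a sphere of positive radius in $\R^d$. In particular $(\psi,F)$ has
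uncountably many equilibrium measures.
\end{theorem}

\begin{proof}
Take the labellings of Lemma~\ref{lem:approx} and the corrections of
Lemma~\ref{lem:correct}. Since $T<1$ on $D$, there is a bounded complex neighbourhood
of $D$ on which $\sum_i|X_i|$ is at most a constant less than one. There $H_n$
converges locally uniformly to $M/(1-T)$, and so it also converges in $C^2(D)$. By
\eqref{eq:peaked} and Lemma~\ref{lem:stable}, we can fix $n$ such that $H_n$ is
peaked and $T_n<1$ on $D$.

Let $\phi$ be the corresponding potential \eqref{eq:phi}, and let $P$ be its
pressure. We claim that
\[
  P(y)\le\log\lambda+\frac{q(y)}{\tau_n}\qquad\text{for all $y$ in $\R^d$},
\]
with equality exactly on $S$. For $y$ in $D$ this is Lemma~\ref{lem:renewal}(b) with
$p=q(y)$, because the product $M\Lambda$ in that lemma is $H_n(y)$. For $y$ outside
$D$ we have $q(y)>3|y|$, and Lemma~\ref{lem:renewal}(a) gives strict inequality.

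Thus the maximizers of $P(y)-\beta|y|^2/(2\tau_n)$ are the points of $S$. Put
$k=\sqrt{\tau_n/\beta}$ and $\psi=k\phi$. The pressure of $\psi$ at $y$ is $P(ky)$,
and the maximizers of $P(ky)-\frac12|y|^2$ form the sphere of radius $R/k$.
Lemma~\ref{lem:quad} completes the proof.
\end{proof}

The dimension $d-1$ is the largest possible for this $F$. Indeed
$P(y)-\frac12|y|^2$ is analytic and tends to $-\infty$, and so its maximizers form a
proper analytic subset of $\R^d$.

\section{Future work}

The potential in Theorem~\ref{thm:main} depends on distant spins through terms that
decay exponentially, but our proof gives no control over the rate. At the other
extreme, Theorem~\ref{thm:finite} excludes potentials of finite range. We do not know
whether a quadratic energy can have infinitely many phases when the decay is faster
than every exponential.

It would also be interesting to know which compact analytic subsets of $\R^d$, other
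than spheres, can occur as the set of phases. The sphere enters our argument in two
places: it supplies the symmetric model of Section~\ref{sec:model}, and its
complexification is properly embedded by exponentials.

\end{document}
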